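\documentclass[11pt,aps,prd,onecolumn,nofootinbib,amsmath,amssymb,floatfix]{revtex4-2}
\usepackage{booktabs}
\usepackage{slashed}
\usepackage[colorlinks,citecolor=blue,linkcolor=cyan,urlcolor=blue]{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\impart}{\operatorname{Im}}
\newcommand{\repart}{\operatorname{Re}}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bQ}{\boldsymbol Q}
\newcommand{\cM}{{\cal M}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cI}{{\cal I}}

\begin{document}

\title{A tensor sum rule for spin-1 targets from a double zero at the Siegert point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the tensor-polarized forward Compton amplitude obeys exactly four constraints at the Siegert point, one more than recently found by Pascalutsa and Vanderhaeghen (PV). The additional constraint is a double zero. It leads to $\int_0^1\dd x\,[b_2+2b_3+b_4]=0$ at all $Q^2$, provided the longitudinal--transverse amplitude needs no subtraction. The PV relation $\int_0^1\dd x\,[b_2-3b_4]=0$ also requires an unsubtracted double-helicity-flip amplitude, while the new one does not. For a massive charged vector target with Yang--Mills couplings, we find that a scalar loop violates the PV relation by a term proportional to $Q^2/M^2$, whereas the elastic and inelastic parts of the new sum rule cancel exactly. In QCD, gluon transversity adds a term growing with $Q^2$ to the PV moment, but enters the new integrand only as a total derivative. At high beam energy the new integrand is the left--right asymmetry of inclusive scattering on a tilted, aligned target.
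\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Few statements about inclusive lepton scattering hold at every momentum transfer. The Adler~\cite{Adler} and Burkhardt--Cottingham~\cite{BC} sum rules are the standard examples. Each combines causality with an assumption about the high-energy behavior of a forward amplitude, and each is only as reliable as that assumption.

An aligned spin-1 target has four tensor structure functions, the $b_{1,\ldots,4}$ of Hoodbhoy, Jaffe, and Manohar (HJM)~\cite{HJM}. Most constraints on them belong to the parton model or to leading twist. These include the sum rules of Close and Kumano~\cite{CK} and of Efremov and Teryaev~\cite{ET}, and the Wandzura--Wilczek-type relations of Refs.~\cite{Detmold,KumanoSong}. Koretune obtained fixed-$Q^2$ relations for the deuteron from null-plane commutators and anticommutators~\cite{Koretune}. Experimentally, $b_1$ has been measured by HERMES~\cite{HERMES}, and a tensor program is being prepared at Jefferson Lab~\cite{KumanoReview}.

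Building on Ref.~\cite{Pascalutsa}, Pascalutsa and Vanderhaeghen (PV)~\cite{PV} recently evaluated dispersion relations at the Siegert point $\nu=\pm iQ$, where the photon three-momentum vanishes. They obtained three tensor sum rules. Two of them fix subtraction functions, and the third is
\begin{equation}
\int_0^1\dd x\,[b_2-3b_4](x,Q^2)=0 .
\label{eq:PV}
\end{equation}
Its derivation assumes that the double-helicity-flip amplitude vanishes at high energy. As PV point out, this fails for photon--photon scattering in leading-order QED and may fail in QCD because of gluon transversity. They propose a one-loop calculation for an elementary vector target as a test.

Here we show that there is a fourth sum rule,
\begin{equation}
\int_0^1\dd x\,[b_2+2b_3+b_4](x,Q^2)=0 ,
\label{eq:main}
\end{equation}
which follows from strictly weaker assumptions. It allows the double-flip amplitude to tend to a constant, or to grow like any power $\nu^\alpha$ with $\alpha<2$. It comes from the \emph{slope} of the amplitudes at the Siegert point, whereas the three PV relations come from their values. The mechanism is the familiar angular-momentum barrier behind threshold relations among helicity amplitudes~\cite{JacksonHite}. The closest earlier result known to us is a sum rule of Pascalutsa, Pauk, and Vanderhaeghen for a real-photon target~\cite{PPV}, which corresponds to the massless limit of Eq.~\eqref{eq:main}.

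Section~\ref{sec:siegert} finds all the Siegert constraints and derives Eq.~\eqref{eq:main}. Section~\ref{sec:elastic} treats the elastic pole and the photon point. In Sec.~\ref{sec:loop} both moments are computed at one loop, and in Sec.~\ref{sec:ope} they are compared at large $Q^2$. Section~\ref{sec:test} describes a direct measurement. Conventions and the longer calculations are in the appendices.

\section{Four tensor sum rules}
\label{sec:siegert}

Let $p$ and $q$ be the target and photon momenta, with $p^2=M^2$ and $q^2=-Q^2<0$. We write $v=p/M$, $\nu=v\cdot q$, $x=Q^2/(2M\nu)$, and $\bq^2=\nu^2+Q^2$. The alignment of the target is a symmetric traceless tensor $S^{\mu\nu}$ orthogonal to $v$. For a spin-1 state with polarization vector $\chi$, it is $S^{ij}=\repart(\chi^{i*}\chi^j)-\delta^{ij}/3$ in the rest frame. The argument of this section applies equally to the rank-two polarization of higher spins.

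Put $\xi^\mu=S^{\mu\nu}q_\nu$ and $\Sigma=q\cdot\xi$, and let a tilde denote projection with $\tilde g^{\mu\nu}=g^{\mu\nu}+q^\mu q^\nu/Q^2$. By parity, time reversal, and current conservation, the rank-two part of the forward Compton amplitude is
\begin{equation}
\cT^{\mu\nu}=A_0\,\tilde S^{\mu\nu}-A_1\Sigma\,\tilde g^{\mu\nu}
+A_2\,(\tilde v^\mu\tilde\xi^\nu+\tilde\xi^\mu\tilde v^\nu)+A_3\Sigma\,\tilde v^\mu\tilde v^\nu .
\label{eq:T}
\end{equation}
Crossing makes $A_2$ odd in $\nu$ and the other three even. In the normalization of PV (see Appendix~\ref{app:conv}),
\begin{equation}
\begin{aligned}
\impart A_0&=\frac M\nu\left(\tfrac13b_2-b_3\right), &
\impart A_1&=\frac{b_1}{\nu^2},\\
\impart A_2&=\frac{M}{6\nu^2}(b_2-3b_4), &
\impart A_3&=\frac{M}{\nu^3}\left(\tfrac13b_2+b_3+b_4\right).
\end{aligned}
\label{eq:ImA}
\end{equation}

With the $z$ axis along $\bq$, we project on transverse photon polarizations $a,b$ and on $\epsilon_L=(|\bq|,0,0,\nu)/Q$. Four helicity amplitudes are defined by
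\begin{equation}
\cT_{ab}=\cM_{TT}\left(S^{ab}+\tfrac12\delta^{ab}S^{zz}\right)+\cM_T\,\delta^{ab}S^{zz},\qquad
\cT_{aL}=\cM_{LT}S^{az},\qquad \cT_{LL}=\cM_LS^{zz},
\end{equation}
and we write $W_X=\impart\cM_X$. Equation~\eqref{eq:T} gives
\begin{equation}
\begin{aligned}
\cM_{TT}&=A_0, & Q\cM_{LT}&=\nu A_0+\bq^2A_2,\\
\cM_T&=\bq^2A_1-\tfrac12A_0,\quad &
Q^2\cM_L&=\nu^2A_0-Q^2\bq^2A_1+2\nu\bq^2A_2+\bq^4A_3 .
\end{aligned}
\label{eq:hel}
\end{equation}
The amplitudes $\cM_{TT}$ and $\cM_{LT}$ are those of PV. Their other two are $\cM_{T-\Delta}=-2\cM_T-\cM_{TT}$ and $\cM_{L-\Delta}=-\cM_L-\cM_{TT}$.

The first step is to show that \emph{all four $A_i$ are regular at the Siegert point}. By microcausality, the retarded amplitude is holomorphic in the four components of $q$ when $\impart q$ lies inside the forward light cone. This domain contains $q=(iQ,\boldsymbol 0)$. Expand the spatial components there in powers of $\bq$. Each term is a polynomial tensor, covariant under rotations and reflections, symmetric in $ij$, and linear in $S$. It is therefore built from $\delta^{ij}$, $q^i$, and $S^{ij}$, so that
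\begin{equation}
\cT^{ij}=t_0S^{ij}+t_1\Sigma\,\delta^{ij}+t_2\,(q^iS^{jk}+q^jS^{ik})q^k+t_3\Sigma\,q^iq^j ,
\label{eq:cart}
\end{equation}
where the $t_i$ are power series in $\bq^2$. These series converge: each $t_i$ is a linear combination of Cartesian components at $\bq\parallel\hat{\boldsymbol z}$, divided by a power of $\bq^2$. Comparison with the spatial components of Eq.~\eqref{eq:T} gives
\begin{equation}
A_0=t_0,\quad A_1=t_1,\quad \nu A_2=-t_0-Q^2t_2,\quad
\nu^2A_3=t_0+Q^2(t_1+2t_2)+Q^4t_3 .
\label{eq:At}
\end{equation}
Since $\nu=iQ\neq0$, the claim follows, and crossing extends it to $\nu=-iQ$. Conversely, any regular $A_i$ define a holomorphic conserved tensor, so regularity imposes nothing further.

Inverting Eq.~\eqref{eq:hel}, we have
\begin{subequations}\label{eq:inv}
\begin{align}
\bq^2A_1&=\cM_T+\tfrac12\cM_{TT},\\
\bq^2A_2&=Q\cM_{LT}-\nu\cM_{TT},\label{eq:invA2}\\
\bq^4A_3&=Q^2(\cM_L+\cM_T)+\left(\nu^2+\tfrac12Q^2\right)\cM_{TT}-2\nu Q\cM_{LT}.\label{eq:invA3}
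\end{align}
\end{subequations}
The vanishing of the three right-hand sides at $\bq^2=0$ is equivalent to the three PV relations. The last one, however, has a \emph{double} zero, because a rank-two photon tensor and a rank-two target tensor can couple to orbital angular momentum four. There are thus exactly four constraints.

The useful form of the fourth involves $R\equiv A_2+\nu A_3$. In this combination the term $\nu^3\cM_{TT}$ cancels:
\begin{equation}
\bq^4R=Q\,(Q^2-\nu^2)\,\cM_{LT}+\nu Q^2\cM_N,\qquad
\cM_N\equiv\cM_L+\cM_T-\tfrac12\cM_{TT}.
\label{eq:R}
\end{equation}
By Eq.~\eqref{eq:ImA}, its absorptive part is
\begin{equation}
\impart R=\frac{M}{2\nu^2}\,[b_2+2b_3+b_4].
\label{eq:ImR}
\end{equation}

We now assume the fixed-$Q^2$ dispersion relations
\begin{subequations}\label{eq:DR}
\begin{align}
\cM_{LT}(\nu)&=c_{LT}\frac{\nu}{Q}+\frac{2\nu}{\pi}\int_{\nu_{\rm el}}^\infty\dd\nu'\,\frac{W_{LT}(\nu')}{\nu'^2-\nu^2},\label{eq:DRLT}\\
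\cM_N(\nu)&=\cM_N(0)+\frac{2\nu^2}{\pi}\int_{\nu_{\rm el}}^\infty\dd\nu'\,\frac{W_N(\nu')}{\nu'(\nu'^2-\nu^2)},\label{eq:DRN}
\end{align}
\end{subequations}
with absolutely convergent integrals that include the elastic pole at $\nu_{\rm el}=Q^2/(2M)$. The term $c_{LT}(Q^2)$ is a possible fixed pole, kept to show where it enters. The even function $\bq^4R/\nu$ has a double zero at $\nu^2=-Q^2$, so its derivative with respect to $\nu^2$ vanishes there. The two kernels have the derivatives
\begin{equation}
\frac{\partial}{\partial\nu^2}\frac{Q^2-\nu^2}{\nu'^2-\nu^2}=\frac{Q^2-\nu'^2}{(\nu'^2-\nu^2)^2},\qquad
\frac{\partial}{\partial\nu^2}\frac{\nu^2}{\nu'(\nu'^2-\nu^2)}=\frac{\nu'}{(\nu'^2-\nu^2)^2},
\end{equation}
and the subtraction function $\cM_N(0)$ drops out. What remains is
\begin{equation}
c_{LT}=\frac2\pi\int_{\nu_{\rm el}}^\infty\dd\nu\,\frac{Q(Q^2-\nu^2)W_{LT}+\nu Q^2W_N}{(\nu^2+Q^2)^2}
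=\frac2\pi\int_{\nu_{\rm el}}^\infty\dd\nu\,\impart R .
\end{equation}
With Eq.~\eqref{eq:ImR} and $|\dd\nu|/\nu^2=2M\,\dd x/Q^2$, this reads
\begin{equation}
\int_0^1\dd x\,[b_2+2b_3+b_4]=\frac{\pi Q^2}{2M^2}\,c_{LT}.
\label{eq:mainc}
\end{equation}
\emph{Hence Eq.~\eqref{eq:main} holds at every $Q^2>0$ if $\cM_{LT}$ is unsubtracted and the crossing-even amplitudes need at most one subtraction.} PV make both of these assumptions, and in addition take $\cM_{TT}$ to be unsubtracted.

To see what that extra assumption does, suppose the unsubtracted integral for $\cM_{TT}$ converges, and let $c_{TT}$ be the constant to be added to it. The simple zero in Eq.~\eqref{eq:invA2} then gives
\begin{equation}
\int_0^1\dd x\,[b_2-3b_4]=\frac{3\pi Q^2}{2M^2}\,(c_{TT}-c_{LT}).
\label{eq:PVc}
\end{equation}
Under the full PV assumptions both constants vanish, and one has two independent superconvergence relations. Together they fix $\int\dd x\,b_4=\frac13\int\dd x\,b_2$ and $\int\dd x\,b_3=-\frac23\int\dd x\,b_2$. If instead $\cM_{TT}$ needs a subtraction and $c_{LT}=0$, the same simple zero determines its subtraction function,
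\begin{equation}
\cM_{TT}(0,Q^2)=\frac{2Q}{\pi}\int_{\nu_{\rm el}}^\infty\dd\nu\,\frac{\nu W_{LT}+QW_{TT}}{\nu\,(\nu^2+Q^2)},
\end{equation}
and Eq.~\eqref{eq:main} is the only superconvergence relation left. Table~\ref{tab:zeros} collects the four constraints.

\begin{table}[h]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
combination & zero & taken unsubtracted & consequence\\
\midrule
$\cM_{T-\Delta}$ & simple & none & subtraction function~\cite{PV}\\
$\cM_{L-\Delta}$ & simple & none & subtraction function~\cite{PV}\\
$Q\cM_{LT}-\nu\cM_{TT}$ & simple & $\cM_{LT}$, $\cM_{TT}$ & $\int\dd x\,(b_2-3b_4)=0$~\cite{PV}\\
$(Q^2-\nu^2)\cM_{LT}+\nu Q\cM_N$ & double & $\cM_{LT}$ & $\int\dd x\,(b_2+2b_3+b_4)=0$\\
\bottomrule
\end{tabular}
\caption{The complete set of rank-two constraints at the Siegert point. In the last row, the vanishing of the slope is the independent condition.}
\label{tab:zeros}
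\end{table}

The amplitude $R$ has a simple meaning on the null plane. In the rest frame choose axes $1,2,3$ such that $q=(\nu,Q,0,\nu)$, and let $n=(1,0,0,1)$. Then $n\cdot q=0$, and $\cT^{++}\equiv n_\mu n_\nu\cT^{\mu\nu}$ is
\begin{equation}
\cT^{++}=(A_0+2\nu A_2+\nu^2A_3)\,S^{33}+2QR\,S^{13}+Q^2A_3\,S^{11}.
\label{eq:Tpp}
\end{equation}
Let $W^{++}_{ij}$ be the absorptive part between target polarizations $\chi_i$ and $\chi_j$ along these axes. Then
\begin{subequations}\label{eq:proj}
\begin{align}
\int_0^1\dd x\,[b_2+2b_3+b_4]&=\frac{Q}{M^2}\int\dd\nu\;W^{++}_{13},\label{eq:proj1}\\
\int_0^1\dd x\,\left[\tfrac13b_2+b_3+b_4\right]&=\frac1{2M^2}\int\dd\nu\;\nu\,(W^{++}_{11}-W^{++}_{22}).\label{eq:proj2}
\end{align}
\end{subequations}
The moment in Eq.~\eqref{eq:PV} is three times the first minus six times the second.

By closure, the first integral is a matrix element of $\rho(-\bQ)\rho(\bQ)$, where $\rho$ is the Fourier transform of the null-plane charge density and $\bQ$ is the transverse part of $q$. If charge densities commute, this operator is even in $\bQ$, while $W^{++}_{13}$ is odd, so the integral vanishes. Equation~\eqref{eq:main} is thus a fixed-mass sum rule of the Adler type~\cite{Adler,DJT}, in the channel with one unit of target helicity flip. This argument is formal and is not used below. It does suggest why Eq.~\eqref{eq:PV} is more fragile: that relation also needs the energy-weighted sum~\eqref{eq:proj2}.

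\section{Elastic--inelastic balance}
\label{sec:elastic}

Let $\tau=Q^2/(4M^2)$, and let $G_{1,2,3}$ be the covariant elastic form factors of Appendix~\ref{app:conv}. In terms of these, or of the charge, magnetic, and quadrupole form factors, define
\begin{equation}
H\equiv2G_1-G_2+2\tau G_3=\frac{2G_C+(\tau-1)G_M+\frac23\tau G_Q}{1+\tau}.
\end{equation}
The elastic terms, derived in Appendix~\ref{app:conv}, are
\begin{subequations}\label{eq:el}
\begin{align}
[b_2+2b_3+b_4]^{\rm el}&=4\tau^2G_QH\,\delta(1-x),\label{eq:el1}\\
\left[\tfrac13b_2+b_3+b_4\right]^{\rm el}&=\tau^2\left[H^2+4G_3(G_1+\tau G_3)\right]\delta(1-x).\label{eq:el2}
\end{align}
\end{subequations}
For a target of charge $Z$ with the natural Yang--Mills couplings $G_1=Z$, $G_2=2Z$, $G_3=0$, both vanish identically. The sum rule therefore holds at tree level. In general it requires
\begin{equation}
G_Q(Q^2)H(Q^2)=4M^2\int_{\nu_{\rm th}}^\infty\dd\nu\,
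\frac{(\nu^2-Q^2)\,W_{LT}/Q-\nu W_N}{(\nu^2+Q^2)^2},
\label{eq:balance}
\end{equation}
where $\nu_{\rm th}$ is the inelastic threshold. If the limit $Q\to0$ may be taken under the integral, we obtain
\begin{equation}
G_Q(0)\,[2Z-G_M(0)]=4M^2\int_{\nu_{\rm th}}^\infty\frac{\dd\nu}{\nu^3}\left[\frac{\nu}{Q}W_{LT}-W_N\right]_{Q\to0}.
\label{eq:photon}
\end{equation}
This is a tensor counterpart of Schwinger's sum rule~\cite{Schwinger}. Its left-hand side is the product of the quadrupole and anomalous magnetic moments, up to sign and units. For the deuteron, $G_Q(0)\simeq25.83$ and $G_M(0)\simeq1.714$ give about $7.4$. At the photon point, $4\pi^2\alpha W_N/(M\nu)$ is a difference of cross sections for linearly polarized photons: the one with $\boldsymbol\chi$ along the photon momentum, minus the one with $\boldsymbol\chi$ along the photon polarization.

The dominant low-energy transitions do not contribute to this balance. Equation~\eqref{eq:At} gives $R=Q^2(t_1+t_2+Q^2t_3)/\nu$. An unretarded $E1$ transition feeds only $t_0$. A pure $M1$ transition has the structure $\epsilon^{ikl}\epsilon^{jmn}q^kq^mS^{ln}$, for which $t_1=-t_2$ and $t_3=0$. Both cancel at each energy.

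Finally, consider a neutral target coupled to a conserved current, and let $M\to0$ at fixed $s=(p+q)^2$. The longitudinal target state decouples from $W_N$, which tends to $-(W_\parallel+W_{0+,0+})$. Here $W_\parallel$ is the response for parallel linear polarizations, and $W_{0+,0+}$ that for a longitudinal photon on a transverse target. The sum rule becomes
\begin{equation}
\int\frac{\dd s}{(s+Q^2)^3}\left[W_\parallel+W_{0+,0+}+\frac{s+Q^2}{2MQ}W_{LT}\right]_{M\to0}=0 .
\end{equation}
Up to the phase convention for longitudinal states, this is Eq.~(27b) of Ref.~\cite{PPV}, derived there from the low-energy expansion of light-by-light scattering.

\section{One-loop test}
\label{sec:loop}

Take an elementary vector target of charge $Z$ with the natural couplings. Couple it with strength $g$ to the current of two scalars of equal mass $m>M/2$ and charges $e_1$ and $e_2$, where $e_1+e_2=Z$. We compute both moments in Eq.~\eqref{eq:proj} at order $g^2$, without using dispersion relations.

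The inelastic channel is the production of the scalar pair. Give the scalars null-plane momentum fractions $z$ and $\bar z=1-z$, and transverse momenta $\bk+z\bQ$ and $-\bk+\bar z\bQ$. Define
\begin{equation}
\mu^2=m^2-z\bar zM^2,\qquad D(\bk)=\bk^2+\mu^2,\qquad
f(\bk)=\frac{\bk\cdot\boldsymbol\chi_1+i\,\bk\cdot\boldsymbol\chi_2}{D(\bk)} .
\end{equation}
The photon energy is then fixed by
\begin{equation}
2Mz\bar z\,\nu=D(\bk)+z\bar zQ^2=z\,D(\bk-\bar z\bQ)+\bar z\,D(\bk+z\bQ).
\label{eq:energy}
\end{equation}
The matrix elements $\cJ_i$ of $n\cdot J$ for target polarization $\chi_i$ are (Appendix~\ref{app:loop})
\begin{subequations}\label{eq:amps}
\begin{align}
\cJ_1+i\cJ_2&=-4gMz\bar z\sum_{j=1}^3\varepsilon_jf(\bk+\ba_j),\\
\cJ_3&=2gM^2z\bar z(2z-1)\Bigg[\sum_{j=1}^3\frac{\varepsilon_j}{D(\bk+\ba_j)}-\frac{2\tau Z}{D(\bk)}\Bigg],
\end{align}
\end{subequations}
with $(\varepsilon_j,\ba_j)=(e_1,-\bar z\bQ),\ (e_2,z\bQ),\ (-Z,\boldsymbol 0)$. Two-body phase space gives, for any weight $h(\nu)$,
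\begin{equation}
\int\dd\nu\,h\,W^{++}_{ij}=\frac1{64\pi^3M}\int_0^1\frac{\dd z}{z\bar z}\int\dd^2k\;h\,\cJ_i\cJ_j .
\label{eq:PS}
\end{equation}

We need three transverse integrals, proved in Appendix~\ref{app:loop}. For $\ba=a\boldsymbol\chi_1$ and $\bar w=1-w$,
\begin{subequations}\label{eq:ints}
\begin{align}
K(a)\equiv\int\dd^2k\,\frac{\repart f(\bk+\ba)}{D(\bk)}&=\frac{\pi a}2\int_0^1\frac{\dd w}{\mu^2+w\bar wa^2},\label{eq:int1}\\
\int\dd^2k\,[f(\bk+\ba)-f(\bk)]^2&=2\pi a^2\int_0^1\frac{w\bar w\,\dd w}{\mu^2+w\bar wa^2},\label{eq:int2}\\
\int\dd^2k\,D(\bk)\,[f(\bk+\ba)-f(\bk)]^2&=\frac\pi2a^2 .\label{eq:int3}
\end{align}
\end{subequations}
The last is taken over large discs, as prescribed by a cutoff in $\nu$. With $\Lambda=\mu^2+\bar z^2w\bar wQ^2$, the results involve
\begin{equation}
\cI_1=\int_0^1\dd z\,\dd w\,\frac{z\bar z^2(2z-1)}{\Lambda},\qquad
\cI_2=\int_0^1\dd z\,\dd w\,\frac{z\bar z^3w\bar w}{\Lambda}.
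\end{equation}

In $\cJ_1\cJ_3$, the double sum over $j$ and $l$ integrates to $\sum\varepsilon_j\varepsilon_lK(a_j-a_l)$, which vanishes because $K$ is odd. Only $-2\tau Z\,[e_1K(-\bar zQ)+e_2K(zQ)]$ survives. Changing $z\to\bar z$ in the $e_2$ term, we find
\begin{equation}
\int\dd x\,[b_2+2b_3+b_4]^{\rm inel}=-\frac{g^2Z^2Q^4}{32\pi^2M^2}\,\cI_1 .
\label{eq:inel1}
\end{equation}

For the second moment, use $\cJ_1^2-\cJ_2^2=\repart(\cJ_1+i\cJ_2)^2$. With $f_j=f(\bk+\ba_j)$ and $\sum\varepsilon_j=0$, one has $(\sum\varepsilon_jf_j)^2=-\sum_{j<l}\varepsilon_j\varepsilon_l(f_j-f_l)^2$. We use the second form of Eq.~\eqref{eq:energy} for the pair $(1,2)$ and the first form for the other two pairs. Equations~\eqref{eq:int2} and \eqref{eq:int3} then give
\begin{equation}
\int\dd x\,\left[\tfrac13b_2+b_3+b_4\right]^{\rm inel}
=\frac{g^2Q^2}{32\pi^2M^2}\left(\tfrac13Z^2-e_1e_2\right)+\frac{g^2Z^2Q^4}{8\pi^2M^2}\,\cI_2 .
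\label{eq:inel2}
\end{equation}

The elastic terms come from the covariant vertex correction, which is evaluated independently in Appendix~\ref{app:loop}:
\begin{equation}
H=-\frac{g^2ZM^2}{8\pi^2}\,\cI_1,\qquad G_3=-\frac{g^2ZM^2}{2\pi^2}\,\cI_2 .
\label{eq:FF}
\end{equation}
Insert these in Eq.~\eqref{eq:el}, with the tree values $G_1=Z$ and $G_Q=-Z$. The first cancels Eq.~\eqref{eq:inel1}, and the second cancels the $\cI_2$ term of Eq.~\eqref{eq:inel2}. For all $Q^2>0$ and $M<2m$ we therefore obtain
\begin{subequations}\label{eq:loop}
\begin{align}
\int_0^1\dd x\,[b_2+2b_3+b_4]&=0,\\
\int_0^1\dd x\,[b_2-3b_4]&=-\frac{g^2}{16\pi^2}\,(e_1^2-e_1e_2+e_2^2)\,\frac{Q^2}{M^2}.\label{eq:loopPV}
\end{align}
\end{subequations}
The charge factor is positive unless both charges vanish. In this model the PV moment thus converges but is nonzero, while Eq.~\eqref{eq:main} is satisfied.

For a neutral target, replacing the scalar pair by a Dirac pair multiplies both integrands by $-2$ (Appendix~\ref{app:loop}). With unit charges, Eq.~\eqref{eq:loopPV} becomes $3g^2Q^2/(8\pi^2M^2)$. For $g=e$ this agrees with the constant $-2\pi\alpha^2$ quoted for $\gamma^*\gamma^*\to e^+e^-$ in Ref.~\cite{Pascalutsa}, once the normalizations are matched. The scalar-to-spinor ratio in that case was noted by PV.

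\section{Target-mass corrections and gluon transversity}
\label{sec:ope}

For the symmetric twist-two operators, Detmold~\cite{Detmold} found that the moments $\int\dd x\,x^{n-1}b_{3}$ and $\int\dd x\,x^{n-1}b_{4}$ are proportional to that of $b_2$, for odd $n$ and with all target-mass corrections included. The respective factors are $(n^2+n-6)/[3n(n+1)]$ and $(n^2-11n+12)/[3n(n+1)]$. Hence
\begin{equation}
\int\dd x\,x^{n-1}[b_2+2b_3+b_4]=\frac{2(n-1)}{n+1}\int\dd x\,x^{n-1}b_2 ,
\end{equation}
which vanishes at $n=1$. This sector satisfies Eqs.~\eqref{eq:PV} and \eqref{eq:main} for any parton input, so it does not distinguish them.

Gluon transversity does. At leading order it generates the scaling double-flip response of Jaffe and Manohar~\cite{JM},
\begin{equation}
W_{TT}=-\frac{\alpha_s}{2\pi}\sum_qe_q^2\;x^2\int_x^1\frac{\dd y}{y^3}\,\Delta_Tg(y).
\end{equation}
Here $\Delta_Tg$ is the density of gluons polarized parallel to a transverse $\boldsymbol\chi$, minus the perpendicular one. By Eq.~\eqref{eq:invA2}, the leading power of $b_2-3b_4$ at fixed $x$ is $-3Q^2W_{TT}/(M^2x)$. When its integral converges, it adds to the PV moment the term
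\begin{equation}
\frac{3\alpha_s}{4\pi}\sum_qe_q^2\;\frac{Q^2}{M^2}\int_0^1\frac{\dd y}{y}\,\Delta_Tg(y).
\label{eq:gluon}
\end{equation}
The sign and normalization agree with the Dirac result of Sec.~\ref{sec:loop} under $g^2\to2\pi\alpha_se_q^2$ and $\Delta_Tg\to\delta(1-y)$.

Evolution does not remove this term. The leading kernel is $\frac{\alpha_s}{2\pi}[2C_Az/(1-z)_++\frac12\beta_0\,\delta(1-z)]$, with $\beta_0=11-\frac23n_f$~\cite{ArtruMekhfi}. Its moment with weight $1/z$ is $\beta_0\alpha_s/(4\pi)$, which exactly offsets the running of $\alpha_s$. So Eq.~\eqref{eq:gluon} grows linearly with $Q^2$ at this order. At the next order the kernel contains a $1/z$ term~\cite{Vogelsang}. This generically produces $W_{TT}\sim\nu$ up to logarithms, and the PV integral then diverges. Such growth is well within what Eq.~\eqref{eq:DRN} allows.

For the new moment one can make a statement that is exact in $M^2/Q^2$ and independent of the Wilson coefficients. The gluon-transversity operators are traceless tensors with a two-row Young diagram $[n,2]$. Contracting the $n$ indices of the first row with $q$ gives a tensor $O^{\mu\nu}(q)$ that obeys $q_\mu O^{\mu\nu}=0$ by the Young symmetry, and $\partial O^{\mu\nu}/\partial q^\mu=0$ by tracelessness. Both properties survive multiplication by a function of $Q^2$. The whole tower therefore satisfies $\partial\cT^{\mu\nu}/\partial q^\mu=0$. As shown in Appendix~\ref{app:div}, this implies
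\begin{equation}
\impart R=\frac Q4\,\frac{\partial}{\partial\nu}\,\frac{\nu W_{LT}-QW_L}{\nu^2+Q^2}.
\label{eq:total}
\end{equation}
Integrated over its full support, this contribution reduces to a boundary term at $\nu\to\infty$. That term does not contain $W_{TT}$, and it vanishes if $W_{LT}=o(\nu)$ and $W_L=o(\nu^2)$. Under these conditions, gluon transversity contributes nothing to Eq.~\eqref{eq:main}.

\section{Direct test}
\label{sec:test}

At any beam energy, Eqs.~\eqref{eq:R} and \eqref{eq:ImR} give the integrand in terms of measurable responses,
\begin{equation}
b_2+2b_3+b_4=\frac{2Q\nu^2}{M(\nu^2+Q^2)^2}
\left[(Q^2-\nu^2)W_{LT}+\nu Q\left(W_L+W_T-\tfrac12W_{TT}\right)\right].
\end{equation}

At high beam energy $E$ no separation of responses is needed. For $E\gg\nu,Q$ the lepton tensor is proportional to $n^\mu n^\nu$, with $n$ along the beam. In one-photon exchange the cross section is then $(4\pi\alpha^2/Q^4)\,\nu W^{++}/(Mx)$, which for an unpolarized target is the usual $4\pi\alpha^2F_2/(Q^4x)$. Let the alignment axis make an angle $\theta$ with the beam, at azimuth $\phi$ relative to $\bQ$. A tensor polarization $P_{zz}$ gives $S^{13}=-\frac14P_{zz}\sin2\theta\cos\phi$. By Eq.~\eqref{eq:Tpp}, this is the only source of a $\cos\phi$ term:
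\begin{equation}
\frac{2\pi\,\dd^3\sigma}{\dd x\,\dd Q^2\,\dd\phi}\bigg|_{\cos\phi}
=-\frac{2\pi\alpha^2M}{Q^5}\,P_{zz}\sin2\theta\cos\phi\;[b_2+2b_3+b_4].
\end{equation}
The integrand is thus the left--right difference of the cross section for an unpolarized beam, and it is largest at $\theta=45^\circ$. The sum rule states that, at each $Q^2$, this difference summed over all inelastic channels is opposite to the elastic one. As with any such moment, a test requires an extrapolation to small $x$.

\section{Conclusion}
\label{sec:conclusion}

Regularity at the Siegert point imposes four conditions on the rank-two Compton amplitude. The fourth is a double zero and yields Eq.~\eqref{eq:main}, which does not depend on the double-flip amplitude vanishing at high energy. At one loop it holds through an exact elastic--inelastic cancellation, while the moment of $b_2-3b_4$ takes the nonzero value~\eqref{eq:loopPV}. Gluon transversity separates the two moments in the same way.

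One substantive assumption remains, also made by PV: the absence of a subtraction in $\cM_{LT}$. We have not proved it in full QCD, and Eq.~\eqref{eq:mainc} shows what a fixed pole there would contribute. Our one-loop test covers matter loops but not the self-interaction loops of the vector field. Those loops, and an evaluation of Eq.~\eqref{eq:photon} for the deuteron in effective field theory, are natural next checks.

\appendix

\section{Conventions and elastic terms}
\label{app:conv}

We normalize $\impart\cT^{\mu\nu}=W^{\mu\nu}=\frac1{4\pi}\sum_X(2\pi)^4\delta^4(p+q-p_X)\langle p|J^\mu|X\rangle\langle X|J^\nu|p\rangle$. The rank-two part of the HJM tensor~\cite{HJM,PV} is
\begin{equation}
W=-b_1r+\tfrac16b_2(s+t+u)+\tfrac12b_3(s-u)+\tfrac12b_4(s-t),
\end{equation}
where, in our notation, $r=\Sigma\tilde g/\nu^2$, $s=2M\Sigma\,\tilde v\tilde v/\nu^3$, $t=M(\tilde v\tilde\xi+\tilde\xi\tilde v)/\nu^2$, and $u=2M\tilde S/\nu$. This gives Eq.~\eqref{eq:ImA}.

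For real polarization vectors, with $p'=p+q$ and $P=p+p'$, the elastic current is~\cite{ACG}
\begin{equation}
J^\mu=-G_1\,\chi'\!\cdot\chi\,P^\mu-G_2\,(\chi^\mu\,q\cdot\chi'-\chi'^\mu\,q\cdot\chi)
+G_3\,\frac{q\cdot\chi\;q\cdot\chi'}{2M^2}\,P^\mu ,
\label{eq:current}
\end{equation}
with $G_M=G_2$, $G_Q=G_1-G_2+(1+\tau)G_3$, and $G_C=G_1+\frac23\tau G_Q$. The initial polarizations are $\chi_1$, $\chi_2$, and $\chi_3=n-v$. For the final ones take $\chi_1'=\chi_1+Qn/M$, $\chi_2'=\chi_2$, and $\chi_3'=n-p'/M$. The nonzero elements $I_{ij}=n\cdot J(\chi_i',\chi_j)/(2M)$ are
\begin{equation}
I_{22}=G_1,\quad I_{11}=G_1+2\tau G_3,\quad I_{33}=I_{11}-2\tau G_Q,\quad I_{13}=-I_{31}=\sqrt\tau\,H .
\end{equation}
Inserting $W^{++}_{ij}=(M/\nu)\,\delta(1-x)\sum_lI_{li}I_{lj}$ in Eq.~\eqref{eq:Tpp} gives Eq.~\eqref{eq:el}. The same result follows from the elastic structure functions listed by PV.

\section{Details of the one-loop calculation}
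\label{app:loop}

\subsection{Production amplitude}

Let $p_1$ and $p_2$ be the scalar momenta, and $r=p_1-p_2$. The four tree graphs give the conserved current
\begin{align}
\frac{\cJ^\mu}{g}={}&e_1\frac{(2p_1-q)^\mu\,\chi\cdot(r-q)}{m^2-(p-p_2)^2}
+e_2\frac{(2p_2-q)^\mu\,\chi\cdot(r+q)}{m^2-(p-p_1)^2}+(e_1-e_2)\chi^\mu\nonumber\\
&-Z\,\frac{(2p+q)^\mu\,\chi\cdot r+2\chi^\mu\,q\cdot r-2r^\mu\,q\cdot\chi}{s-M^2}.
\end{align}
The three denominators are $D(\bk-\bar z\bQ)/\bar z$, $D(\bk+z\bQ)/z$, and $D(\bk)/(z\bar z)$. Contraction with $n$ gives Eq.~\eqref{eq:amps} directly for $\chi_{1,2}$. For $\chi_3=n-v$, the last numerator is $(2z-1)[2M^2(1+2\tau)+s-M^2]$. The terms without a denominator then add up to $2ze_1-2\bar ze_2-(e_1-e_2)-Z(2z-1)=0$, leaving $\cJ_3$.

\subsection{Transverse integrals}

Equation~\eqref{eq:int1} follows from one Feynman parameter. So does Eq.~\eqref{eq:int2}, since $f^2$ has zero angular average and only the cross term remains.

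The integrand of Eq.~\eqref{eq:int3} is $O(k^{-2})$, so the center of the disc is irrelevant as its radius $L$ grows. Center it at $\bk=-\ba$. The term $D(\bk)f(\bk+\ba)^2$ and the cross term contain only harmonics $e^{il\varphi}$ with $l\geq1$ about this point, and integrate to zero. The remaining term is $e^{2i\varphi}k^2/(k^2+\mu^2)$ in polar coordinates about $\bk=\boldsymbol0$. The boundary of the disc is
\begin{equation}
k_{\max}^2=L^2+a^2\cos2\varphi-2a\cos\varphi\,\sqrt{L^2-a^2\sin^2\varphi}.
\end{equation}
The last piece is odd under $\varphi\to\varphi+\pi$. Therefore
\begin{equation}
\frac12\int_0^{2\pi}\dd\varphi\,e^{2i\varphi}\left[k_{\max}^2-\mu^2\ln\left(1+\frac{k_{\max}^2}{\mu^2}\right)\right]\;\longrightarrow\;\frac\pi2a^2 .
\end{equation}

It remains to justify the order of integration in Eq.~\eqref{eq:PS}. The product $\cJ_1\cJ_3$ is $O(k^{-4})$. The product $\nu(\cJ_1^2-\cJ_2^2)$ starts with $\cos4\varphi/k^2$, so it is $O(k^{-3})$ after the azimuthal integration at fixed $z$ and $\nu$. The bounds are uniform in $z$, including the weight $1/(z\bar z)$, because $\mu^2\geq m^2-M^2/4>0$. Both $\nu$ integrals converge absolutely.

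\subsection{Vertex correction}

The seagull graphs vanish for equal masses. Self-energies and counterterms multiply the tree vertex, so they do not affect $H$ or $G_3$. The two triangle graphs give
\begin{equation}
\delta J^\mu=ig^2Z\int\frac{\dd^dk}{(2\pi)^d}\,
\frac{(2k+P)^\mu\;(2k\cdot\chi)\,(2k\cdot\chi')}{(k^2-m^2)\,[(k+p)^2-m^2]\,[(k+p')^2-m^2]} .
\end{equation}
Use Feynman parameters $z$, $\bar zw$, and $\bar z\bar w$, and put $C=g^2Z/(8\pi^2)$. Comparison with Eq.~\eqref{eq:current} gives
\begin{equation}
\delta G_1=-C\!\int\!\dd z\,\dd w\,z\bar z\ln\Lambda,\qquad
\delta G_2=-C\!\int\!\dd z\,\dd w\,\bar z^2\ln\Lambda,\qquad
G_3=-4CM^2\cI_2 ,
\end{equation}
where the ultraviolet pole is absorbed in $\ln\Lambda$ and cancels in $H$. Now $2z\bar z-\bar z^2=-\partial_z(z\bar z^2)$ and $\partial_z\Lambda=(2z-1)M^2-2\bar zw\bar wQ^2$. After an integration by parts in $2\delta G_1-\delta G_2$, the $Q^2$ term cancels $2\tau G_3$. This leaves $H=-CM^2\cI_1$, as stated in Eq.~\eqref{eq:FF}.

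\subsection{Dirac pair}

For $Z=0$, conservation of the current coupled to the target lets us replace $\chi_3$ by $n$. For either spin the amplitude is then
\begin{equation}
\cJ_i=2gMe_1z\bar z\left[\frac{V_i(\bk-\bar z\bQ)}{D(\bk-\bar z\bQ)}-\frac{V_i(\bk+z\bQ)}{D(\bk+z\bQ)}\right].
\end{equation}
For scalars, $V_{1,2}(\boldsymbol\ell)=-2\ell_{1,2}$ and $V_3=(2z-1)M$. For fermions, $V_i=\bar u(z,\boldsymbol\ell)\slashed\chi_iv(\bar z,-\boldsymbol\ell)$ with light-front spinors~\cite{LB}; this follows because $\slashed n^2=0$ puts the propagator numerators on shell. These $V_{1,2}$ are affine in $\boldsymbol\ell$ and $V_3$ is constant, so the spin sums at equal arguments determine all the symmetrized products we need. The traces give
\begin{equation}
\sum\left(|V_1|^2-|V_2|^2\right)=-8(\ell_1^2-\ell_2^2),\qquad \sum V_3^*V_1=4M(2z-1)\,\ell_1 .
\end{equation}
Both are $-2$ times the scalar values.

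\section{Divergence-free amplitudes}
\label{app:div}

Let $\partial_\mu=\partial/\partial q^\mu$, and let a prime denote $\partial/\partial\nu$ at fixed $Q^2$. Modulo terms along $q$, the divergence of Eq.~\eqref{eq:T} is a combination of $\tilde\xi$ and $\Sigma\tilde v$. The identities needed, in the same sense, are
\begin{gather}
Q^2\,\partial\cdot\tilde v=3\nu,\qquad Q^2\,\partial\cdot\tilde\xi=4\Sigma,\qquad
Q^2\,\tilde v\cdot v=\bq^2,\qquad Q^2\,\tilde\xi\cdot v=\nu\Sigma,\qquad
Q^2\,\tilde v\cdot\partial\,\Sigma=2\nu\Sigma,\nonumber\\
Q^2\,\tilde v\cdot\partial\,\tilde v=\nu\tilde v,\qquad
Q^2\,\tilde\xi\cdot\partial\,\tilde v=\nu\tilde\xi,\qquad
Q^2\,\tilde v\cdot\partial\,\tilde\xi=\nu\tilde\xi+\Sigma\tilde v .
\end{gather}
The $A_0$ term contributes only along $\tilde\xi$. The vanishing of the coefficient of $\Sigma\tilde v/Q^2$ requires
\begin{equation}
-Q^2A_1'+\nu A_2'+5A_2+\bq^2A_3'+6\nu A_3=0,
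\end{equation}
that is, $4R=(Q^2A_1-\nu A_2-\bq^2A_3)'$. By Eq.~\eqref{eq:inv}, the bracket equals $Q(\nu\cM_{LT}-Q\cM_L)/\bq^2$. The relation is linear and is the same for every operator in the tower. It therefore holds for their sum and for its discontinuity, which is Eq.~\eqref{eq:total}.

\begin{thebibliography}{99}
\bibitem{Koretune} S.~Koretune, \emph{The sum rule for the structure functions of the deuteron from the current algebra on the null-plane}, arXiv:0909.2078.
\end{thebibliography}

\end{document}
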